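\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\D{\mathbb D}
\def\cE{\mathcal E}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}
\def\ep{\varepsilon}\def\la{\lambda}\def\si{\sigma}\def\ta{\tau}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sobolev Lifting over Infinitely Many Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A55, 26A46, 30C15, 46E35, 47B10}

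\begin{abstract}
We prove a lifting theorem for the infinite symmetric group and deduce the regularity of the eigenvalues of non-normal compact operators, including at the accumulation point $0$. Let $T$ be a curve of operators of Gevrey order $s\ge1$ whose singular values are $O(n^{-\be})$. If $\be>s+1/2$, then each continuous eigenvalue is absolutely continuous, and each continuous enumeration of the eigenvalues is of class $W^{1,1}$ with values in $\ell^2$. Its derivative lies in $L\log^\ga L$ for $\ga<\be-s-1/2$. If the spectrum is real and $\be>s-1$, the eigenvalues are uniformly locally Lipschitz. All these thresholds are sharp. For real analytic curves in the Schatten class $S_p$ the critical exponent is $p=2/3$. We also show that Bronshtein's theorem on hyperbolic polynomials holds with a constant independent of the degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and statement of the problem}

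Let a finite group act linearly on a finite-dimensional complex vector space $V$, with basic invariants $\si_j$ of degrees $d_j\le d$. Parusi\'nski and Rainer \cite[Theorem 1.1]{PR21} proved that every continuous lift $\overline a$ of a $C^{d-1,1}$-curve $a$ in $\si(V)$ is absolutely continuous, with
\begin{equation}\label{eq:PR}
 \|\overline a'\|_{L^p}\le C\max_j\|a_j\|_{C^{d-1,1}}^{1/d_j},\qquad 1\le p<d/(d-1).
\end{equation}
For the symmetric group this is their theorem on roots of polynomials \cite{PR16,PR18}, which builds on the work of Ghisi and Gobbino \cite{GG} on radicals. It shows that continuous eigenvalues of a smooth curve of matrices are absolutely continuous, however they collide. The dependence of the roots on the curve $a$ was studied later in \cite{PR24,PR26b}.

The subject has its origin in the perturbation theory of operators in Hilbert space; see the survey \cite{PRsurvey}. Normal operators are well understood \cite{Rainer,PR26a}. For non-normal operators, \eqref{eq:PR} applies to isolated eigenvalues of finite multiplicity. It says nothing about an eigenvalue of a compact operator that approaches $0$, since such an eigenvalue can interact with arbitrarily many others. Nor can one let $d\to\infty$: the range of $p$ collapses, and the growth of the constant is not controlled. The general results that we know of at the point $0$ concern continuity, namely logarithmic bounds for the distance of spectra \cite{Pok,BG} and continuous enumeration \cite{ADT}.

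This leads to the lifting problem for the infinite symmetric group acting on $\ell^1$. The basic invariants are the elementary symmetric functions
\[
 \si_j(\la)=\sum_{i_1<\dots<i_j}\la_{i_1}\cdots\la_{i_j},\qquad j\ge1.
\]
With a sequence $a=(a_j)_{j\ge1}$ such that $|a_j|^{1/j}\to0$ we associate
\[
 P_a(z):=1+\sum_{j\ge1}(-1)^ja_jz^{-j},\qquad z\ne0,
\]
so that $P_{\si(\la)}(z)=\prod_i(1-\la_i/z)$. The \emph{roots} of $P_a$ are its zeros, counted with multiplicity, and the point $0$, counted with infinite multiplicity.

Let $a$ depend on $t\in I:=[0,1]$. A \emph{continuous system of roots} is a sequence $\la=(\la_i)_{i\ge1}$ of continuous functions on $I$ such that each $z\ne0$ occurs among the $\la_i(t)$ at most as often as it is a root of $P_{a(t)}$. The system is \emph{complete} if equality always holds. A single continuous root, followed by zeros, is a system. We ask:
\begin{quote}
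How smooth and how small must the infinitely many invariants $a_j$ be for the roots to be absolutely continuous?
\end{quote}
For curves of operators, $C^\infty$-smoothness is not enough, however fast the singular values decay (Remark~\ref{rem:smooth}). We therefore use the Gevrey norms
\[
 \|f\|_{s,\rho}:=\sup_{k\ge0}\,\sup_{t\in I}\frac{\|f^{(k)}(t)\|}{\rho^k\,k!^s},\qquad s\ge1,\ \rho\ge1.
\]
The case $s=1$ is that of real analytic curves. The right-hand side of \eqref{eq:PR} is replaced by
\[
 [a]_\be:=\sup_{j\ge1}\,j^\be\,\|a_j\|_{s,\rho}^{1/j},\qquad\be>0.
\]
If $[a]_\be<\infty$ and $\be>1$, then Hadamard's factorization theorem shows that $a$ is a curve in $\si(\ell^1)$. Its lifts over $\si$ with continuous components are precisely the complete systems of roots.

\subsection{The main results}

\begin{Theorem}\label{main}
Let $\be>s+1/2$ and $[a]_\be\le A$, where $A>0$. Then $a$ has a continuous lift over $\si$. Every continuous system of roots $\la$ belongs to $W^{1,1}(I,\ell^2)$, and
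\begin{equation}\label{eq:main}
 \|\la'\|_{L^1(I,\ell^2)}\le C(s,\rho,\be)\,A.
\end{equation}
More generally, if $1\le q\le\infty$ and $\ga\ge0$ satisfy
\begin{equation}\label{eq:range}
 \be>s+\max\{1/2,1/q\}+\ga,
\end{equation}
then
\begin{equation}\label{eq:orlicz}
 \int_I\|\la'\|_q\,\log^\ga\big(e+\|\la'\|_q/A\big)\,dt\le C(s,\rho,\be,q,\ga)\,A.
\end{equation}
\end{Theorem}

Here $\|\cdot\|_q$ is the norm of $\ell^q$. Thus each root has finite length if $\be>s+1/2$, and the sum of all lengths is finite if $\be>s+1$. The logarithmic scale in \eqref{eq:orlicz} takes the place of the range $p<d/(d-1)$. There is also a version for mappings.

\begin{Corollary}\label{multi}
Let $\be>s+1/2$. Let $a$ be defined on $[0,1]^m$, with $[a]_\be\le A$ on every unit segment parallel to a coordinate axis. If $\la$ is a continuous system of roots on an open set $U\subseteq(0,1)^m$, then $\la_i\in W^{1,1}(U)$ for all $i$, and $\int_U\|\partial_k\la\|_2\,dx\le C(s,\rho,\be)A$ for $k=1,\dots,m$.
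\end{Corollary}

\subsection{Real roots}

By Bronshtein's theorem \cite{Br}, the continuous roots of a real-rooted polynomial of degree $d$ with $C^{d-1,1}$-coefficients are locally Lipschitz. Uniform bounds with a constant depending on $d$ were proved in \cite{PR15}. In infinite degree we obtain the following.

\begin{Theorem}\label{real}
Let $\be>s-1$ and $[a]_\be\le A$. Suppose that all roots of $P_{a(t)}$ are real for all $t\in I$. Then every continuous root $\la$ satisfies
\[
 \Lip_{I_0}(\la)\le C(s,\rho,\be,I_0)\,A
\]
on each compact interval $I_0\subseteq(0,1)$.
\end{Theorem}

The same method applies in finite degree at the critical differentiability.

\begin{Theorem}\label{bron}
There is an absolute constant $C$ with the following property. Let $z^d+\sum_{j=1}^da_j(t)z^{d-j}$ have only real roots for $t\in[-2,2]$, where $a_j\in C^{d-1,1}([-2,2])$. Then every continuous root $\la$ satisfies
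\[
 \Lip_{[-1,1]}(\la)\le C\max_{1\le j\le d}\|a_j\|_{C^{d-1,1}([-2,2])}^{1/j}.
\]
\end{Theorem}

\begin{Remark}
Let $G\subseteq\mathrm O(V)$ be finite and let $\overline a$ be a continuous curve in $V$. Apply Theorem~\ref{bron} to $\prod_{g\in G}(z-\langle\xi,g\overline a\rangle)$ for all unit vectors $\xi$. This bounds the Lipschitz constant of $\overline a$ in terms of the coefficients, which are invariants of $\overline a$, with a constant independent of $G$ and $V$.
\end{Remark}

\subsection{Compact operators}

Let $T$ be a curve of compact operators on a Hilbert space, smooth in the operator norm. Write $s_n$ for the $n$-th singular value and assume that
\begin{equation}\label{eq:T}
 \|T\|_{s,\rho}\le A,\qquad s_n(T(t))\le A\,n^{-\be}\quad(t\in I,\ n\ge1).
\end{equation}
The first condition refers to the operator norm only. Nonzero eigenvalues are counted with algebraic multiplicity, and $0$ is counted with infinite multiplicity.

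\begin{Theorem}\label{op}
Assume \eqref{eq:T}.
\begin{enumerate}
\item If $\be>s+1/2$, then there is a complete continuous system of eigenvalues. Every continuous system of eigenvalues belongs to $W^{1,1}(I,\ell^2)$, and it satisfies \eqref{eq:orlicz} in the range \eqref{eq:range}.
\item If $\be>s-1$ and each $T(t)$ has real spectrum, then the conclusion of Theorem~\ref{real} holds for every continuous eigenvalue.
\end{enumerate}
\end{Theorem}

The thresholds cannot be lowered.

\begin{Theorem}\label{sharp}
Let $s\ge1$, $\be>0$, $1\le q\le\infty$ and $\ga\ge0$. In each of the following cases there is a curve $T$, satisfying \eqref{eq:T} for some $A$ and $\rho$, with the stated property.
\begin{enumerate}
\item If $\be<s+1/2$: some continuous eigenvalue has unbounded variation.
\item If $\be<s+\max\{1/2,1/q\}+\ga$: the integral in \eqref{eq:orlicz} diverges for every complete system of absolutely continuous eigenvalues.
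\item If $\be<s-1$: the spectrum is real and some continuous eigenvalue is not Lipschitz near $t=1/2$.
\end{enumerate}
\end{Theorem}

By Proposition~\ref{det}, the thresholds in Theorems~\ref{main} and~\ref{real} are then sharp as well. The analytic case reads as follows.

\begin{Corollary}
If $p<2/3$, every continuous eigenvalue of a real analytic curve of operators on $I$ that is bounded in the Schatten class $S_p$ is absolutely continuous. This is false for every $p>2/3$.
\end{Corollary}

\begin{Question}
The borderline cases are left open. Is there a decay condition on the singular values that is both necessary and sufficient? In particular, what happens for analytic curves in $S_{2/3}$?
\end{Question}

\subsection{Elements of the proof}

The proofs in \cite{PR18,PR21} proceed by induction on the degree or on the order of the group, which is not available here. The roots of modulus about $r$ behave like the roots of a polynomial of degree $D\approx r^{-1/\be}$, up to logarithms. On each of about $D^{s-1}$ subintervals of $I$ we replace the coefficients by Taylor polynomials of degree less than $D$. A B\'ezout-type bound turns uniform closeness of the roots into closeness in total variation. This use of Taylor approximation and real algebraic geometry goes back to Yomdin \cite{Yom}.

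The central estimate is Proposition~\ref{alg}. The branches of a bounded algebraic function of degree $D$ in each variable form a curve in $\C^D$, and its length is at most $D^{3/2}$, up to logarithms. The exponent comes from a length--area argument: the branches cover an area $O(D)$, and there are $O(D^2)$ branch points. The difficulty is that branch points may cluster at all scales. We show that a cluster of $m$ points matters only on about $m$ scales. Altogether the roots of modulus $r$ contribute $rD^{s+1/2}$, which is summable over dyadic $r$ if $\be>s+1/2$.

For real roots we use that the largest imaginary part of the roots is subharmonic in a complex parameter. This is a variant of Vesentini's theorem \cite{Ves}, and the argument is related to the classical use of Bochner's tube theorem for hyperbolic polynomials with analytic coefficients. The exponent $1/2$ is shown to be sharp by Runge approximation along a spiral.

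\section{Function spaces and a counting lemma}

We write $\D(\ta,R)$ for an open disc, $|E|$ for Lebesgue measure, and $\Var$ for total variation on $I$. The variation of a sequence-valued function is taken in $\ell^1$. As in \cite{PR21},
\[
 \|f\|_{C^{d-1,1}}=\max_{k<d}\|f^{(k)}\|_{L^\infty}+\Lip(f^{(d-1)}).
\]
A curve belongs to $W^{1,1}(I,\ell^2)$ if it is an indefinite integral of a function in $L^1(I,\ell^2)$.

We use two standard facts. Two absolutely continuous functions have the same derivative almost everywhere on the set where they agree. If $f$ is continuous on $I$ and locally absolutely continuous on $\{f\ne0\}$ with integrable derivative there, then $f$ is absolutely continuous on $I$ \cite[Lemma 2.1]{PR21}.

\begin{Lemma}\label{count}
Let $Q,\tilde Q\in\C[\ta,z]$ be monic in $z$ and of degree at most $D$ in each variable, where $D\ge2$. Let $u$ be a real polynomial of degree at most $3$ on $\C^2=\R^4$. For all but finitely many $y\in\R$, the system
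\[
 Q(t,z)=\tilde Q(t,\tilde z)=0,\qquad u(z,\tilde z)=y
\]
has at most $CD^5$ solutions in $\R\times\C^2$, where $C$ is absolute.
\end{Lemma}

\begin{proof}
The first two equations define a real algebraic set of dimension at most one. So only finitely many level sets of $u$ on it are infinite. By \cite[Theorem 2]{Mil}, a subset of $\R^5$ defined by polynomial equations of degree at most $k$ has at most $k(2k-1)^4$ connected components. Take $k=2D$.
\end{proof}

\section{Algebraic functions}

All constants in this section are absolute.

\subsection{Clusters of points}

Let $B$ be a list of $M\ge1$ points of $\C$, with repetitions allowed. Let $\de_k(\ta)$ be the minimum of $1$ and the distance from $\ta$ to the $k$-th nearest point of $B$. Put $\de_k=1$ for $k>M$. These functions are $1$-Lipschitz. Set
\[
 \de:=\de_1,\qquad\theta(t):=\min_{k\ge1}\big(\de(t)/\de_k(t)\big)^{1/k},\qquad t\in I\setminus B.
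\]

\begin{Lemma}\label{cluster}
For $L\ge1$ we have $\displaystyle\int_{\{\theta\ge e^{-L}\}}\frac{dt}{\de(t)}\le CLM\log^2(2M)$.
\end{Lemma}

\begin{proof}
Let $2^J\le M<2^{J+1}$. The set where $\de\ge1/(J+2)$ contributes at most $J+2$.

Let $\de(t)<1/(J+2)$ and $\theta(t)\ge e^{-L}$. Let $j\ge0$ be minimal with $\de_{2^{j+1}}(t)>(j+2)\de(t)$. Then $j\le J$ and $\de_{2^j}(t)\le(j+1)\de(t)<1$. So at least $2^j$ points $b\in B$ satisfy $\de(t)\le|t-b|\le(j+1)\de(t)$. For each of them the Lipschitz property gives
\[
 \de(t)<\de_{2^{j+1}}(b)\le2\de_{2^{j+1}}(t)\le2e^{2^{j+1}L}\de(t).
\]
Hence $t$ belongs to
\[
 E_{j,b}:=\big\{x\in\R\setminus B:\ \tfrac12e^{-2^{j+1}L}\de_{2^{j+1}}(b)\le|x-b|\le(j+1)\de_{2^{j+1}}(b)\big\}.
\]
It follows that
\[
 \frac1{\de(t)}\le\sum_{j=0}^J\frac{j+1}{2^j}\sum_{b\in B}\frac{1_{E_{j,b}}(t)}{|t-b|}.
\]
The integral of $1/|x-b|$ over $\{x\in\R:R_1\le|x-b|\le R_2\}$ is at most $2+2\log(R_2/R_1)$. So its integral over $E_{j,b}$ is at most $C2^jL$. Summing over $j$ and $b$ proves the lemma.
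\end{proof}

\subsection{A length--area inequality}

\begin{Proposition}\label{alg}
Let $Q\in\C[\ta,z]$ be monic of degree $D\ge2$ in $z$ and of degree at most $D$ in $\ta$. Suppose that all zeros of $Q(\ta,\cdot)$ have modulus at most $1$ for $\ta\in\Omega:=\{\dist(\cdot,I)<1\}$. Let $\mu_1,\dots,\mu_D$ be a continuous parameterization of these zeros on $I$. Then the $\mu_k$ are absolutely continuous, and
\begin{align}
 \int_I\Big(\sum_{k:\,|\mu_k(t)|\le r}|\mu_k'(t)|^2\Big)^{1/2}dt&\le Cr\,D^{3/2}\log^2(D/r),&&0<r\le1,\label{eq:len}\\
 \int_E|\mu_k'|\,dt&\le CD^4|E|^{1/D},&&E\subseteq I\text{ measurable}.\label{eq:small}
\end{align}
\end{Proposition}

\begin{proof}
Let $\Delta(\ta)$ be the discriminant of the square-free part of $Q$. It is nonzero and has degree at most $2D^2$. Choose $z_1\in[2r,3r]$ and $z_2\in[4r,5r]$ with $Q(\cdot,z_i)\not\equiv0$. Let $B$ be the list of zeros of $\ta\Delta(\ta)Q(\ta,z_1)Q(\ta,z_2)$, with multiplicities. Then $1\le M\le4D^2$. For $t\in I\setminus B$, each $\mu_k$ extends to a holomorphic function on $\D(t,\de(t))$ which omits $z_1$ and $z_2$. Let $v$ be the integrand in \eqref{eq:len}.

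\medskip\noindent{\bf Area.}
If $|\mu_k(t)|\le r$, then $|\mu_k|\le C_1r$ on $\D(t,\de(t)/2)$ by Schottky's theorem. For $\ta\in\Omega\setminus B$ let $w(\ta)$ be the sum of $|\mu_k'(\ta)|^2$ over the local branches with $|\mu_k(\ta)|\le C_1r$. For all but finitely many $z$, the polynomial $Q(\cdot,z)$ has at most $D$ zeros, counted with multiplicity. So the area formula gives $\int_\Omega w\le\pi C_1^2r^2D$. The mean value inequality gives
\[
 v(t)^2\le\frac4{\pi\de(t)^2}\int_{\D(t,\de(t)/2)}w.
\]
If $|t-\ta|<\de(t)/2$, then $|t-\ta|\le\de(\ta)\le3\de(t)/2$. Thus Fubini's theorem yields
\begin{equation}\label{eq:area}
 \int_I\de\,v^2\,dt\le Cr^2D.
\end{equation}

\medskip\noindent{\bf Ramification.}
Fix $t\in I\setminus B$, a branch $\mu$ at $t$, and $R\in[\de(t),1]$. Let $n\le D$ be the number of distinct branches obtained by continuing $\mu$ in $\D(t,R)\setminus B$. They form a connected $n$-sheeted branched covering of the disc. By the Riemann--Hurwitz formula its total ramification is at least $n-1$. A Puiseux cycle of length $l$ contributes at least $l-1$ to the vanishing order of $\Delta$. Therefore $\D(t,R)$ contains at least $n-1$ points of $B$.

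Let $H(\ta,z)$ be the monic polynomial in $z$ whose zeros are these $n$ branches. It is holomorphic in $\ta\in\D(t,R)$, and $|H|\le2^n$ for $|z|\le1$. By Schwarz's lemma,
\[
 |H(t,\mu(\ta))|=|H(t,\mu(\ta))-H(\ta,\mu(\ta))|\le4^n\de(t)/R,\qquad\ta\in\D(t,\de(t)).
\]
So the connected set $\mu(\D(t,\de(t)))$ is covered by $n$ closed discs of radius $4(\de(t)/R)^{1/n}$. Cauchy's estimate gives $|\mu'(t)|\le8D\,\de(t)^{-1}(\de(t)/R)^{1/n}$. If $R=\de_k(t)$, then $n\le k$. If $R=1$, we use $n\le D$. Hence
\begin{equation}\label{eq:point}
 |\mu'|\le8D\,\theta/\de\qquad\text{and}\qquad|\mu'|\le8D\,\de^{1/D-1}.
\end{equation}
Since $\de(t)^{1/D-1}\le1+\sum_{b\in B}|t-b|^{1/D-1}$, the second inequality gives absolute continuity and \eqref{eq:small}.

\medskip\noindent{\bf Length.}
Let $L\ge1$ be an integer. On $\{\theta\ge e^{-L}\}$ we use the Cauchy--Schwarz inequality and \eqref{eq:area}. On $\{e^{-l-1}\le\theta<e^{-l}\}$, $l\ge L$, we use the first inequality in \eqref{eq:point}. By Lemma~\ref{cluster},
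\[
 \int_Iv\,dt\le CrD^{3/2}L^{1/2}\log D+CD^{7/2}\log^2D\sum_{l\ge L}(l+1)e^{-l}.
\]
The choice $L=\lceil4\log(D/r)\rceil$ gives \eqref{eq:len}.
\end{proof}

\section{Reduction to polynomials}

\subsection{Perturbation of the roots}

Fix $\be>0$ and put
\[
 p:=1/\be,\qquad c_j:=(j^{-\be}/4)^j,\qquad\cE:=\{b=(b_j)_{j\ge1}:|b_j|\le c_j\text{ for all }j\}.
\]
Since $(j^{-\be}/r)^j\le\exp(\be r^{-p})$, we have
\begin{equation}\label{eq:growth}
 1+\sum_{j\ge1}c_jr^{-j}\le\exp(Cr^{-p}),\qquad0<r\le1/2.
\end{equation}
The next lemma is a standard minimum modulus argument; compare \cite{BG}.

\begin{Lemma}\label{pert}
There is $C_0=C_0(\be)\ge4$ such that the following holds for $b,\tilde b\in\cE$ and $0<\ep\le r\le1/2$.
\begin{enumerate}
\item All roots of $P_b$ have modulus less than $1/2$, and at most $C_0r^{-p}/4$ of them have modulus at least $r$.
\end{enumerate}
Suppose that $|b_j-\tilde b_j|\le2^{j-D}c_j$ for all $j$, where $D\ge C_0r^{-p}\log(1/\ep)$.
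\begin{enumerate}\setcounter{enumi}{1}
\item If $|z|\ge r$ and $z$ has distance at least $\ep$ from all roots of $P_b$, then $|P_b(z)-P_{\tilde b}(z)|<|P_b(z)|$. In particular, if $r=\ep$, each root of $P_{\tilde b}$ lies within $\ep$ of a root of $P_b$.
\item If $D\ep\le r$, there is an injection from the roots of $P_b$ of modulus at least $3r$ to the roots of $P_{\tilde b}$, both counted with multiplicity, which moves each root by at most $D\ep$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $\sum_j2^jc_j<1$. The bound for the number of roots follows from \eqref{eq:growth} and Jensen's formula for the entire function $F(w)=P_b(1/w)$, which satisfies $F(0)=1$.

(2) We claim that $|P_b(z)|\ge\ep^{Cr^{-p}}$. If $|z|\ge1$, then $|P_b(z)|\ge2/3$. Let $r\le|z|<1$. In the disc $|w|<2/r$ write $F=BG$, where $B$ is the finite Blaschke product formed with the zeros $w_i$ of $F$. Then $G$ has no zeros, $|G(0)|\ge1$, and $|G|\le\exp(Cr^{-p})$. Harnack's inequality gives $|G(1/z)|\ge\exp(-2Cr^{-p})$. Each factor of $B$ has modulus at least $r|1/z-w_i|/3\ge r\ep/3\ge\ep^4$ at $1/z$. By (1) the claim follows.

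On the other hand, $|P_b(z)-P_{\tilde b}(z)|\le2^{-D}\exp(Cr^{-p})$ by \eqref{eq:growth}. This proves (2) if $C_0$ is large.

(3) Take the union of the open discs of radius $\ep$ about the roots of $P_b$ of modulus at least $r$. There are at most $D/2$ discs, so each component has diameter at most $D\ep\le r$. A component containing a root of modulus at least $3r$ lies in $\{|z|\ge2r\}$, and (2) applies on its boundary. Now use Rouch\'e's theorem.
\end{proof}

\subsection{Taylor polynomials}

Replacing $a_j$ by $x^ja_j$, where $x>0$, multiplies both the roots and $[a]_\be$ by $x$. So in Theorems~\ref{main} and~\ref{real} we may assume $A=1/8$. Then $\|a_j\|_{s,\rho}\le c_j/2$.

Fix $t_0\in I$. Let $a^D$ be the Taylor polynomial of $a$ at $t_0$ of degree less than $D$, and put $R_D:=1/(4\rho D^{s-1})$. For $k\le D$ we have $|a_j^{(k)}|/k!\le\frac12c_j(4R_D)^{-k}$ on $I$. Consequently, for $\ta\in\C$, $t\in I$ and $D'\ge D$,
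\begin{align}
 a^D(\ta)&\in\cE&&\text{if }|\ta-t_0|\le2R_D,\label{eq:T1}\\
 |a_j(t)-a_j^D(t)|&\le2^{-D}c_j&&\text{if }|t-t_0|\le2R_D,\label{eq:T2}\\
 |a_j^{D'}(\ta)-a_j^D(\ta)|&\le2^{-D}c_j&&\text{if }|\ta-t_0|\le2R_{D'}.\label{eq:T3}
\end{align}

\section{Proof of Theorem~\ref{main}}

Let $A=1/8$ and let $\la$ be a continuous system of roots. Constants may depend on $s,\rho,\be,q,\ga$. In Step 1 we approximate the roots outside a small disc by algebraic functions. In Step 2 we show that the approximations converge in variation. In Step 3 we sum over dyadic annuli, and in Step 4 we construct a continuous lift.

\subsection*{Step 1: Uniform approximation}

Let $0<r\le1/32$. Define $\chi(z)=z\,\phi(|z|^2/r^2)$, where $\phi$ is continuous, equals $0$ on $[0,49]$ and $1$ on $[64,\infty)$, and is affine in between. Then $\chi$ is Lipschitz with an absolute constant, vanishes for $|z|\le7r$, and is the identity for $|z|\ge8r$. Put $g_i:=\chi\circ\la_i$ and $g=(g_i)$.

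For $0<\ep\le r$ set $D=D(\ep):=\lceil C_0r^{-p}\log(1/\ep)\rceil$, and assume
\begin{equation}\label{eq:epsD}
 D^2\ep\le r/10.
\end{equation}
Divide $I$ into $\lceil1/R_D\rceil\le CD^{s-1}$ equal intervals $J$. Using Taylor polynomials at the left endpoint of $J$, put
\[
 Q_J(\ta,z):=z^D+\sum_{j=1}^D(-1)^ja_j^D(\ta)z^{D-j}.
\]
By \eqref{eq:T1} and Lemma~\ref{pert}(1), Proposition~\ref{alg} applies to $Q_J$ after $J$ is rescaled to $I$. Let $\mu_1,\dots,\mu_D$ parameterize its zeros continuously on $J$; this is possible by \cite[Theorem II.5.2]{Kato}. By \eqref{eq:T2} and Lemma~\ref{pert}(3), for each $t\in J$ there is an injection
\begin{equation}\label{eq:inj}
 \{i:|\la_i(t)|\ge3r\}\to\{1,\dots,D\},\quad i\mapsto k,\qquad\text{with}\quad|\la_i(t)-\mu_k(t)|\le D\ep.
\end{equation}

We need a matching that is piecewise independent of $t$. By Lemma~\ref{count}, we can choose $\eta\in[D\ep,2D\ep]$ and $r_1\in[4r,5r]$ so that at most $CD^5$ points of $J$ satisfy an equation $|\mu_k-\mu_l|=2\eta$ or $|\mu_k|=r_1$. These points and the endpoints of the intervals $J$ cut $I$ into at most $CD^{s+4}$ open intervals.

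Fix one of them, $K$. The graph on $\{1,\dots,D\}$ in which $k$ and $l$ are joined if $|\mu_k(t)-\mu_l(t)|\le2\eta$ does not depend on $t\in K$. For each component $c$ of this graph let
\[
 X_c(t):=\bigcup_{k\in c}\overline{\D}(\mu_k(t),\eta).
\]
These compact sets are disjoint, vary continuously with $t$, and have diameter at most $4D^2\ep<r$. Call $c$ \emph{large} if $|\mu_k|>r_1$ on $K$ for some $k\in c$. In that case $X_c(t)\subseteq\{|z|>3r\}$. So, by \eqref{eq:inj}, the set $\{t\in K:\la_i(t)\in X_c(t)\}$ is open and closed in $K$.

Each index $i$ is therefore of one of two types. Either $\la_i(t)\in X_c(t)$ on all of $K$ for one large $c$, or $|\la_i|\le6r$ on $K$, and then $g_i=0$ on $K$. By \eqref{eq:inj}, at most $\#c$ indices belong to a given large $c$. Assign to them distinct elements $k(i)\in c$ and put $g_i^\ep:=\chi\circ\mu_{k(i)}$ on $K$. For the other indices put $g_i^\ep:=0$ on $K$. At the cut points put $g^\ep:=g$. Then
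\begin{equation}\label{eq:unif}
 |g_i-g_i^\ep|\le CD^2\ep\quad\text{on }I,
\end{equation}
and on each $K$ all but at most $D$ of the pairs $(g_i,g_i^\ep)$ vanish identically.

\subsection*{Step 2: Approximation in variation}

Let $\ep_n=2^{-n}r^m$, $n\ge0$. We have $D(\ep_n)\le C(m+n)r^{-p-1}$ and $r\le1/32$. So we can fix $m$, depending only on $s$ and $\be$, such that
\begin{equation}\label{eq:sum}
 \sum_{n\ge0}D(\ep_n)^{s+12}\ep_n\le r/10.
\end{equation}
In particular \eqref{eq:epsD} holds for every $\ep_n$.

Let $D=D(\ep_n)$ and note that $D(\ep_{n+1})\le2D$. The common refinement of the partitions for $\ep_n$ and $\ep_{n+1}$ has at most $CD^{s+4}$ intervals. On each of them, $g^{\ep_n}-g^{\ep_{n+1}}$ has at most $3D$ nonzero components, each bounded by $CD^2\ep_n$.

Consider the real or imaginary part of such a component. At each point it equals one of nine fixed real polynomials of degree at most $3$, evaluated at a zero of each of the two approximating polynomials. By Lemma~\ref{count} it takes almost every value at most $CD^5$ times. By Banach's indicatrix formula its variation on the interval is at most $CD^7\ep_n$. Adding the jumps at the cut points, we obtain
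\[
 \Var(g^{\ep_n}-g^{\ep_{n+1}})\le CD(\ep_n)^{s+12}\ep_n.
\]
With \eqref{eq:unif} and \eqref{eq:sum} this gives
\begin{equation}\label{eq:var}
 \Var(g-g^{\ep_n})\to0,\qquad\Var(g-g^{\ep_0})\le Cr.
\end{equation}
The derivative of $g_i^{\ep_n}$ is an integrable function plus finitely many atoms, and $g_i$ is continuous. Hence $g_i$ is absolutely continuous. As $r$ is arbitrary, $\la_i$ is locally absolutely continuous on $\{\la_i\ne0\}$. We put $\la_i':=0$ where $\la_i=0$.

\subsection*{Step 3: The integral bounds}

From now on $D=D(\ep_0)$, so that $D\le Cr^{-p}\log(1/r)$. Let $v_r(t)$ be the sequence whose $i$-th entry is $\la_i'(t)$ if $8r<|\la_i(t)|\le16r$, and $0$ otherwise. For these indices $\la_i'=g_i'$ and $|\mu_{k(i)}|\le17r$. Since $i\mapsto k(i)$ is injective, almost everywhere we have
\[
 \|v_r\|_2\le\|(g-g^{\ep_0})'\|_1+C\Big(\sum_{k:\,|\mu_k|\le17r}|\mu_k'|^2\Big)^{1/2}.
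\]
The integral in \eqref{eq:len} is invariant under rescaling of the interval. Summing it over the intervals $J$ and using \eqref{eq:var}, we find
\[
 \int_I\|v_r\|_2\,dt\le CrD^{s+1/2}\log^2(1/r).
\]
Put $\kappa:=\be-s-\max\{1/2,1/q\}$, so that $\ga<\kappa<\be$. By Lemma~\ref{pert}(1), $v_r(t)$ has at most $Cr^{-p}$ nonzero entries. H\"older's inequality therefore gives
\begin{equation}\label{eq:ann}
 \int_I\|v_r\|_q\,dt\le Cr^{p\kappa}\log^{s+3}(1/r).
\end{equation}
Summing over $r=2^{-n}$, $n\ge5$, yields $\int_I\|\la'\|_q\,dt\le C_2$. So each $\la_i$ is absolutely continuous on $I$. As $\la(0)\in\ell^1$, the case $q=2$ shows that $\la\in W^{1,1}(I,\ell^2)$ and proves \eqref{eq:main}.

Let $E\subseteq I$ be measurable and let $r\le1/32$ be dyadic. We estimate the roots of modulus at most $8r$ by \eqref{eq:ann}, and the others by \eqref{eq:var} and \eqref{eq:small}. Since $|J|^{-1/D}\le C$, we get
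\[
 \int_E\|\la'\|_q\,dt\le Cr^{p\kappa}\log^{s+3}(1/r)+CD^{s+4}|E|^{1/D}.
\]
Fix $\ga'\in(\ga,\kappa)$ and $\vartheta\in(\ga'/\kappa,1)$. Taking $r^{-p}$ comparable to $L^\vartheta$, we conclude that
\begin{equation}\label{eq:ui}
 \int_E\|\la'\|_q\,dt\le CL^{-\ga'}\qquad\text{if }|E|\le e^{-L},\ L\ge1.
\end{equation}
The set $E_n=\{\|\la'\|_q>C_2e^{2^n}\}$ has measure at most $e^{-2^n}$. By \eqref{eq:ui}, the contribution of $E_n\setminus E_{n+1}$ to \eqref{eq:orlicz} is at most $C2^{n(\ga-\ga')}$. Summation over $n\ge0$ proves \eqref{eq:orlicz}.

\subsection*{Step 4: Existence of a continuous lift}

The truncated curve $(a_1,\dots,a_n,0,\dots)$ has a complete continuous system of roots $\la^n$, by \cite[Theorem II.5.2]{Kato}. By \eqref{eq:ui} with $q=2$, the functions $\la_i^n$ have a common modulus of continuity.

Let $x>0$. Every $\la_i^n$ with $\sup_I|\la_i^n|\ge2x$ has modulus at least $x$ at some point of a finite grid that depends only on $x$. By Lemma~\ref{pert}(1), the number of such $i$ is bounded independently of $n$. If we order each system by decreasing supremum norm, then $\sup_n\sup_I|\la_i^n|\to0$ as $i\to\infty$. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly. By Hurwitz's theorem the limit is a complete system of roots of $P_a$. This completes the proof of Theorem~\ref{main}. \qed

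\subsection*{Proof of Corollary~\ref{multi}}

Fix a unit segment parallel to the $k$-th axis, and a complete continuous system $\tilde\la$ on it. By Theorem~\ref{main}, each $\la_i$ is absolutely continuous on every compact subinterval contained in $U$. At almost every point, $\la_i=\tilde\la_j$ implies $\partial_k\la_i=\tilde\la_j'$, and $\la_i=0$ implies $\partial_k\la_i=0$. Hence $\|\partial_k\la\|_2\le\|\tilde\la'\|_2$ almost everywhere on the part of the segment in $U$. Now apply \eqref{eq:main} and Fubini's theorem. \qed

\section{Proofs of Theorems~\ref{real} and~\ref{bron}}

\subsection{Subharmonic functions}

The largest imaginary part of the zeros of a monic polynomial with holomorphic coefficients is subharmonic. Indeed, it is continuous, and off a discrete set it is locally a maximum of harmonic functions.

\begin{Lemma}\label{sub}
Let $h_n=2^{-n}h_0$. Let $u_n$ be continuous on $\overline\D(0,h_n)$ and subharmonic in the interior. Suppose that $u_0\le Kh_0$ and
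\[
 u_n\le\ep_nh_n\ \text{ on }[-h_n,h_n],\qquad u_{n+1}\le u_n+\ep_nh_n\ \text{ on }\overline\D(0,h_{n+1}),
\]
where $\ep_n\ge0$ and $\sum_n\ep_n\le K$. Then $u_n\le CKh_n$ for all $n$, with an absolute constant $C$.
\end{Lemma}

\begin{proof}
Suppose that $u_n(\ta)\le L_n|\im\ta|+B_nh_n$. For $n=0$ this holds with $L_0=0$ and $B_0=K$. In the upper and in the lower half-disc, $u_n-L_n|\im\ta|$ is subharmonic. It is at most $\ep_nh_n$ on the diameter and at most $B_nh_n$ on the semicircle. For $|\ta|\le h_n/2$, the harmonic measure of the semicircle is at most $C|\im\ta|/h_n$. So the inequality holds for $n+1$ with $L_{n+1}=L_n+CB_n$ and $B_{n+1}=4\ep_n$. Hence $L_n+B_n\le CK$ for all $n$.
\end{proof}

\begin{Lemma}\label{puis}
Let $\mu$ be a convergent Puiseux series with $\mu(0)\in\R$. If all its determinations satisfy $\im\mu(\ta)\le L|\ta|+o(|\ta|)$, where $L\ge0$, then $|\mu(\ta)-\mu(0)|\le L|\ta|+o(|\ta|)$.
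\end{Lemma}

\begin{proof}
If $\mu$ is not constant, let $c\ta^\nu$ be the leading term of $\mu-\mu(0)$. On a suitable ray, one determination of it is a positive multiple of $i$. So either $\nu>1$, or $\nu=1$ and $|c|\le L$.
\end{proof}

\subsection{Proof of Theorem~\ref{real}}

Let $A=1/8$. After increasing $s$ slightly we may assume $s>1$. Choose $\al>1$ with $\al p<1/(s-1)$. Fix $t_0\in I_0$ and translate it to $0$. Put $h_n=2^{-n}h_0$ and $D_n=\lfloor(4\rho h_n)^{-1/(s-1)}\rfloor$, so that $h_n\le R_{D_n}$. Choose $h_0\le\dist(I_0,\partial I)$, independently of $t_0$ and $a$, so small that
\[
 D_n\ge C_0h_n^{-\al p}\log(h_n^{-\al})\qquad\text{for all }n\ge0.
\]
Let $u_n(\ta)\ge0$ be the largest imaginary part of a root of $P_{a^{D_n}(\ta)}$. It is continuous. Near a point where it is positive only finitely many roots matter, so it is subharmonic.

Apply Lemma~\ref{pert}(2) with $r=\ep=h_n^\al$ to \eqref{eq:T2} and \eqref{eq:T3}. This gives the hypotheses of Lemma~\ref{sub} with $\ep_n=h_n^{\al-1}$, and $u_0\le1/2$. Hence there is $L=L(s,\rho,\be,I_0)$ such that
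\begin{equation}\label{eq:cone}
 u_n(\ta)\le L|\ta|\qquad\text{for }h_{n+1}\le|\ta|\le h_n.
\end{equation}

Suppose that $z_0=\la(0)\ne0$ is a root of multiplicity $m$. In the rest of the proof the constants implied by $O$ may depend on all the data, but not on $n$. By the Weierstrass preparation theorem, $G(\ta,z):=P_{a^{2m}(\ta)}(z)$ is a unit times $\prod_{k=1}^m(z-\mu_k(\ta))$ near $(0,z_0)$, where the $\mu_k$ are Puiseux series.

For $|\ta|\le h_n$ and $k<D_n$, consecutive terms of the sequence $\rho^kk!^{s-1}|\ta|^k$ have ratio at most $1/4$. So for $z$ near $z_0$, large $n$, and small real $t$,
\[
 P_{a^{D_n}(\ta)}(z)-G(\ta,z)=O(|\ta|^{2m}),\qquad P_{a(t)}(z)-G(t,z)=O(|t|^{2m}).
\]
By Rouch\'e's theorem, each $\mu_k(\ta)$ lies within $O(|\ta|^2)$ of a root of $P_{a^{D_n}(\ta)}$. Thus \eqref{eq:cone} and Lemma~\ref{puis} give $|\mu_k(\ta)-z_0|\le L|\ta|+o(|\ta|)$. Moreover, $\la(t)$ lies within $O(t^2)$ of some $\mu_k(t)$. Therefore
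\[
 \limsup_{t\to0}|\la(t)-\la(0)|/|t|\le L.
\]
This holds at every point of $I_0$ where $\la\ne0$. So $\la$ is $L$-Lipschitz on each component of $I_0\cap\{\la\ne0\}$, and by continuity on $I_0$. \qed

\subsection{Proof of Theorem~\ref{bron}}

We may assume $d\ge2$ and $|a_j^{(k)}|\le1$ for $k\le d$. After a translation, it suffices to bound $\limsup_{t\to0}|\la(t)-\la(0)|/|t|$ using only $t\in[-1,1]$. The constants $C$ and $c$ are absolute. As in \cite{PR15}, the relevant scale is found from the variance of the roots by Glaeser's inequality.

Let $l(t)=-(a_1(0)+a_1'(0)t)/d$. Substituting $z+l(t)$ for $z$ gives a polynomial $P(t,z)=z^d+\sum_jb_j(t)z^{d-j}$ with real roots $\nu_i(t)$, where
\[
 b_j=\sum_{m=0}^j\binom{d-j+m}{m}a_{j-m}\,l^m,\qquad a_0=1.
\]
Since $|l'|\le1$, it is enough to treat a continuous root $\nu$ of $P$. We have $|b_1(t)|\le t^2$. From $|l|\le2/d$ and $|l'|\le1/d$ we get, for $k\le d$,
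\begin{equation}\label{eq:bj}
 |b_j^{(k)}|\le\sum_{i=0}^k\binom ki\sum_{m\ge i}\frac{2^{m-i}}{(m-i)!}=e^22^k.
\end{equation}

The function $S=\sum_i(\nu_i+b_1/d)^2=(1-1/d)b_1^2-2b_2$ satisfies $0\le S\le C$ and $|S''|\le C$. Put $r=S(0)^{1/2}$. Taylor's formula and $S\ge0$ give $|S'(0)|\le Cr$. If $r=0$, then $\sum_i\nu_i(t)^2\le Ct^2$ and we are done.

Let $r>0$ and $h=cr$ with $c$ small. For $|t|\le h$ we have $S\ge r^2/2$, $|b_1|\le r$ and $\sum_i\nu_i^2\le3r^2$. For $|w|=1/r$ it follows that
\[
 \Big|\prod_i(1+\nu_iw)\Big|^2\le\exp\Big(2|b_1||w|+|w|^2\sum_i\nu_i^2\Big)\le e^5.
\]
So $|b_j|\le Cr^j$ on $[-h,h]$, by Cauchy's estimate.

Let $Q(\ta,z)$ arise from $P$ by replacing each $b_j$ with its Taylor polynomial at $0$ of degree less than $d$. By \eqref{eq:bj}, the part of degree less than $j$ of this Taylor polynomial is bounded by $Cr^j$ on $[-h,h]$. By Bernstein's inequality it is bounded by $C(1+\sqrt2)^jr^j$ on $\overline\D(0,h)$. The remaining terms are bounded there by $Cr^j$, again by \eqref{eq:bj}. Hence all zeros of $Q(\ta,\cdot)$ have modulus at most $Cr$ for $|\ta|\le h$.

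Let $t\in[-h,h]$ and $Q(t,\mu)=0$. Since $\sum_i|\mu-\nu_i|^2\ge S\ge r^2/2$, one of the factors $|\mu-\nu_i|$ is at least $r/\sqrt{2d}$. With \eqref{eq:bj} and $|\mu|\le C$ we obtain
\[
 |\im\mu|^{d-1}\frac r{\sqrt{2d}}\le|P(t,\mu)|\le e^2\frac{(2|t|)^d}{d!}\sum_{j=1}^d|\mu|^{d-j}\le\Big(\frac{C|t|}d\Big)^d.
\]
Thus
\[
 |\im\mu|\le\frac{C|t|}d\Big(\frac{|t|}h\Big)^{1/(d-1)}.
\]
Let $u(\ta)$ be the largest imaginary part of a zero of $Q(\ta,\cdot)$. Lemma~\ref{sub} applies with $h_0=h$, $u_n=u$ and $\ep_n=Cd^{-1}2^{-n/(d-1)}$. The sum of these $\ep_n$ is bounded independently of $d$. So $u(\ta)\le C|\ta|$, and by Lemma~\ref{puis} every branch $\mu$ of the zeros of $Q$ satisfies $|\mu(\ta)-\mu(0)|\le C|\ta|+o(|\ta|)$.

Since $r>0$, the roots of $P(0,\cdot)$ have multiplicity at most $d-1$. As $Q(t,\nu(t))=O(|t|^d)$, the point $\nu(t)$ lies within $O(|t|^{d/(d-1)})=o(|t|)$ of a branch $\mu(t)$ with $\mu(0)=\nu(0)$. This finishes the proof. \qed

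\section{Compact operators}

The conditions on $\be$ in Theorems~\ref{main} and~\ref{real} are open. So Theorem~\ref{op} follows from the next proposition.

\begin{Proposition}\label{det}
Assume \eqref{eq:T} and let $0<\be'<\be$. There is a curve $a$ such that the roots of $P_{a(t)}$ are the eigenvalues of $T(t)$, with multiplicities, and $[a]_{\be'}\le CA$ with respect to the norm $\|\cdot\|_{s,\rho'}$. Here $C$ and $\rho'$ depend only on $s,\rho,\be,\be'$.
\end{Proposition}

\begin{proof}
Let $A=1$ and $p'=1/\be'$. We first show that
\begin{equation}\label{eq:schatten}
 \|T^{(k)}(t)\|_{S_{p'}}\le C^{k+1}k!^s.
\end{equation}
Let $0<\eta\le1/2$, $m>k$ and $h=\eta/(\rho m^{s-1})$. Take the nodes $t_i=t\pm ih/m$, $0\le i<m$, with the sign chosen so that they lie in $I$. Lagrange interpolation gives numbers $x_i$ with $f^{(k)}(t)=\sum_ix_if(t_i)$ for all polynomials $f$ of degree less than $m$. On $\D(t,h)$ the $i$-th Lagrange polynomial is bounded by $(2m)^{m-1}/(i!\,(m-1-i)!)$. Hence $\sum_i|x_i|\le k!\,h^{-k}(4e)^m$.

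At the nodes, $T$ differs from its Taylor polynomial at $t$ of degree less than $m$ by at most $\eta^m$. Each $T(t_i)$ lies within $n^{-\be}$ of an operator of rank less than $n$. Using $m^k\le k!\,e^m$, we obtain
\[
 s_{mn}(T^{(k)}(t))\le k!^s(\rho/\eta)^k(4e^s)^m(n^{-\be}+\eta^m).
\]
Choose $m=m_n=k+1+\lceil\be\log n/\log(1/\eta)\rceil$. Given a small $\ep>0$, fix $\eta$ so small that $m_n\le(4e^s)^{m_n}\le C^{k+1}n^\ep$. For $m_nn\le N<m_{n+1}(n+1)$ this yields
\[
 s_N(T^{(k)}(t))\le C^{k+1}k!^sN^{-(\be-\ep)/(1+\ep)}.
\]
For $N\le k$ the same bound follows from $\|T\|_{s,\rho}\le1$. This proves \eqref{eq:schatten}.

Let $\nu=\lceil p'\rceil$. By \eqref{eq:schatten} and Taylor's formula, $T$ is a smooth curve in the Banach space $S_\nu$. We use the following properties of the regularized determinant \cite[Section XI.9]{DS}, \cite{Simon}. The function $X\mapsto\det_\nu(1+X)$ is entire on $S_\nu$. The zeros of $\det_\nu(1-X/z)$ are the nonzero eigenvalues of $X$, with algebraic multiplicities. Finally, $|\det_\nu(1+X)|\le\exp(C\|X\|_{S_{p'}}^{p'})$.

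Define $a$ by $\det_\nu(1+wT(t))=1+\sum_ja_j(t)w^j$. To compute $a_j^{(k)}(t)$ we may replace $T$ by its Taylor polynomial of degree $k$ at $t$. By \eqref{eq:schatten} and the subadditivity of $\|\cdot\|_{S_{p'}}^{\min\{1,p'\}}$, this polynomial is bounded by $C$ in $S_{p'}$ on the disc $\D(t,c(k+1)^{1-s})$. Cauchy's estimates on this disc and on the circle $|w|=j^{\be'}$ give
\[
 |a_j^{(k)}(t)|\le C^kk!^s\,e^{Cj}j^{-\be'j}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{sharp}}

\subsection{From polynomials to operators}

Call a pair of polynomials $(U,V)$ \emph{admissible of degree $d$} if $U$ is monic of degree $d$ with all zeros in $\overline\D(0,1)$, $\deg V\le d/2$, and $|V|\le4^d$ on $|z|=2$.

\begin{Lemma}\label{block}
For every admissible pair there are $d\times d$ matrices $X,Y$ with $\|X\|\le C$, $\|Y\|\le Ce^{-d}$ and $\det(z-X-xY)=U(z)-xV(z)$. The constant $C$ is absolute.
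\end{Lemma}

\begin{proof}
Let $X$ have the zeros $z_1,\dots,z_d$ of $U$ on the diagonal and $400$ on the superdiagonal. Let $Y$ vanish except for its last row $(y_1,\dots,y_d)$. Then
\[
 \det(z-X-xY)=U(z)-x\sum_{k=1}^d400^{d-k}y_k\prod_{i<k}(z-z_i).
\]
Write $V=\sum_kv_k\prod_{i<k}(z-z_i)$. Here $v_k=0$ for $k>d/2+1$, and
\[
 |v_k|=\Big|\frac1{2\pi i}\int_{|z|=2}\frac{V(z)\,dz}{(z-z_1)\cdots(z-z_k)}\Big|\le2\cdot4^d.
\]
So $y_k=400^{k-d}v_k$ satisfies $|y_k|\le800\cdot5^{-d}$.
\end{proof}

Given admissible pairs of degrees $d_\nu$ with $d_{\nu+1}\ge2d_\nu$, put
\begin{equation}\label{eq:ex}
 T(t):=\bigoplus_\nu d_\nu^{-\be}\big(X_\nu+\sin^2(d_\nu^st)\,Y_\nu\big).
\end{equation}
Since $d^{sk}e^{-d}\le(s^kk!)^s$ and the degrees grow geometrically, $T$ satisfies \eqref{eq:T} for some $A$ and $\rho$.

For large $\nu$ choose disjoint intervals $I_\nu\subseteq I$ converging to $1/2$, with $|I_\nu|\ge c\nu^{-2}$ and with endpoints in $\pi d_\nu^{-s}\Z$. Suppose that $\Gamma_\nu(x)$, $0\le x\le1$, is a continuous zero of $U_\nu-xV_\nu$ with $\Gamma_\nu(0)=0$. Then
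\begin{equation}\label{eq:eig}
 \la(t):=d_\nu^{-\be}\,\Gamma_\nu(\sin^2(d_\nu^st))\ \text{ on }I_\nu,\qquad\la(t):=0\ \text{ elsewhere},
\end{equation}
is a continuous eigenvalue of $T$.

\subsection{A root that follows a spiral}

\begin{Lemma}\label{spiral}
For each large integer $N$ there are an admissible pair $(U,V)$ of degree $d\asymp N^2\log N$ and a continuous zero $\Gamma(x)$ of $U-xV$ on $[0,1]$, with $\Gamma(0)=0$, whose restriction to $[0,e^{-cd}]$ has length at least $cN$.
\end{Lemma}

\begin{proof}
Let $W_R$ be the open $R$-neighborhood of $[0,N^2]$ in $\C$. Put
\[
 \varphi(\zeta)=(e^{\omega\zeta}-1)/8,\qquad\omega=i/N-1/N^2.
\]
The imaginary part of the period $2\pi i/\omega$ has modulus $2\pi/(1+N^{-2})>6$. So $\varphi$ is injective on $W_3$. There we have $|\varphi|<1/2$ and $|\varphi'|\asymp1/N$. The Jordan curve $\Sigma=\varphi(\partial W_2)$ has length at most $CN$. By Koebe's theorem its distance from $\varphi(W_1)$ is at least $c/N$.

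Represent $\varphi^{-1}$ on $\varphi(W_1)$ by its Cauchy integral over $\Sigma$. Cut $\Sigma$ into $\asymp N^2$ arcs of length at most $c/(2N)$ and choose a point $z_\al$ on each. On that arc, replace the kernel $1/(\xi-z)$ by
\[
 -\sum_{k<m}\frac{(\xi-z_\al)^k}{(z-z_\al)^{k+1}}.
\]
The total error on $\varphi(W_1)$ is at most $CN^42^{-m}$. With $m=\lceil C\log N\rceil$ we obtain a rational function $f$ such that $f(\infty)=0$ and
\[
 |f(\varphi(\zeta))-\zeta|\le1/10\ \text{ on }W_1,\qquad|f(z)|\le CN^3\ \text{ for }|z|\ge1.
\]
The polynomial $V=\prod_\al(z-z_\al)^m$ has degree $n\asymp N^2\log N$, and $Vf$ is a polynomial. Put
\[
 f_1(z):=(4/3)^nz^n+f(z)-f(0),\qquad U:=(3/4)^nVf_1.
\]
For large $N$, the function $f_1$ has no zeros in $|z|\ge1$. So $(U,V)$ is admissible of degree $d=2n$.

We have $f_1(0)=0$ and $|f_1(\varphi(\zeta))-\zeta|\le1/4$ on $W_1$. By Rouch\'e's theorem, for $y\in[0,N^2]$ the equation $f_1(\varphi(\zeta))=y$ has a unique solution $\zeta(y)\in\D(y,1/2)$. It is analytic in $y$, and $\zeta(0)=0$. Hence $\Gamma(x)=\varphi(\zeta((4/3)^nx))$ is a zero of $U-xV$ for $0\le x\le N^2(3/4)^n$, and this arc has length at least $cN$. Extend it to a continuous zero on $[0,1]$.
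\end{proof}

\subsection{The examples}

(1) Use Lemma~\ref{spiral} with $N=N_0^\nu$, where $N_0$ is a large integer, in \eqref{eq:ex} and \eqref{eq:eig}. Write $d=d_\nu$. The interval $I_\nu$ contains at least $c\nu^{-2}d^s$ periods of $\sin^2(d^st)$. In each period, $\la$ covers a length of at least $cNd^{-\be}$ within a time $e^{-cd}$. For large $\nu$, at least half of this length is covered at a speed exceeding $e^{cd/2}$. Therefore
\[
 \int_{I_\nu}|\la'|\log^\ga(e+|\la'|)\,dt\ge c\,\nu^{-2}\,d^{\,s+1/2+\ga-\be}(\log d)^{-1/2}.
\]
This tends to infinity if $\be<s+1/2+\ga$. The case $\ga=0$ proves (1).

(2) Let $\tilde\la$ be any complete system of absolutely continuous eigenvalues of this curve $T$. At almost every point where $\la\ne0$, some component of $\tilde\la$ has the same value and derivative as $\la$. So $\|\tilde\la'\|_q\ge|\la'|$ almost everywhere on each $I_\nu$, which proves (2) for $q\ge2$.

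For $q<2$ take instead $U=z^d$, $V=1$ and $d=d_\nu=2^\nu$. The $\nu$-th block has the $d$ eigenvalues
\[
 d^{-\be}e^{2\pi ik/d}\,|\sin(d^st)|^{2/d},\qquad k=1,\dots,d.
\]
In each period their modulus grows from $0$ to $d^{-\be}/2$ within a time $C2^{-d/2}$. As before, $I_\nu$ contributes at least $c\nu^{-2}d^{\,s+1/q+\ga-\be}$ to the integral in \eqref{eq:orlicz}.

(3) Let $d=d_\nu=3^\nu$. Take the monic Chebyshev polynomial $U(z)=2^{1-d}\cos(d\arccos z)$ and $V=2^{1-d}$. All zeros of $U-xV$ are real for $0\le x\le1$. With a suitable sign, $\Gamma(x)=\pm\sin(d^{-1}\arcsin x)$ is one of them, and $|\Gamma(1)|\ge1/d$. So the eigenvalue \eqref{eq:eig} satisfies $\Lip_{I_\nu}(\la)\ge c\,d^{\,s-1-\be}$, which tends to infinity if $\be<s-1$. \qed

\begin{Remark}\label{rem:smooth}
Take $U=z^d$, $V=1$, $d=2^\nu$, and the blocks $\ep_\nu(X_\nu+\omega_\nu^{-d/2}\sin^2(\omega_\nu t)Y_\nu)$, where $\ep_\nu\downarrow0$ and $\omega_\nu\ge1$. Their direct sum is a $C^\infty$-curve. The $\nu$-th block has the eigenvalue $\ep_\nu\omega_\nu^{-1/2}|\sin\omega_\nu t|^{2/d}$. However fast $\ep_\nu$ decreases, large frequencies $\omega_\nu$ produce a continuous eigenvalue of unbounded variation, as in \eqref{eq:eig}. So quantitative control of all derivatives is needed in infinite rank.
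\end{Remark}

\begin{thebibliography}{99}

\bibitem{ADT} N. Azamov, T. Daniels, Y. Tanaka, A topological approach to unitary spectral flow via continuous enumeration of eigenvalues, arXiv:1502.02319.

\bibitem{BG} O.F. Bandtlow, A. G\"uven, Explicit upper bounds for the spectral distance of two trace class operators, \emph{Linear Algebra Appl.} \textbf{466} (2015), 329--342.

\bibitem{Br} M.D. Bronshtein, Smoothness of roots of polynomials depending on parameters, \emph{Siberian Math. J.} \textbf{20} (1979), 347--352.

\bibitem{DS} N. Dunford, J.T. Schwartz, \emph{Linear operators, Part II}, Interscience, New York, 1963.

\bibitem{GG} M. Ghisi, M. Gobbino, Higher order Glaeser inequalities and optimal regularity of roots of real functions, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} \textbf{12} (2013), 1001--1021.

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, Berlin, 1976.

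\bibitem{Mil} J. Milnor, On the Betti numbers of real varieties, \emph{Proc. Amer. Math. Soc.} \textbf{15} (1964), 275--280.

\bibitem{PR15} A. Parusi\'nski, A. Rainer, A new proof of Bronshtein's theorem, \emph{J. Hyperbolic Differ. Equ.} \textbf{12} (2015), 671--688.

\bibitem{PR16} A. Parusi\'nski, A. Rainer, Regularity of roots of polynomials, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} \textbf{16} (2016), 481--517.

\bibitem{PR18} A. Parusi\'nski, A. Rainer, Optimal Sobolev regularity of roots of polynomials, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{51} (2018), 1343--1387.

\bibitem{PR21} A. Parusi\'nski, A. Rainer, Sobolev lifting over invariants, \emph{SIGMA} \textbf{17} (2021), 037, arXiv:2003.01967.

\bibitem{PRsurvey} A. Parusi\'nski, A. Rainer, Perturbation theory of polynomials and linear operators, arXiv:2308.01299.

\bibitem{PR24} A. Parusi\'nski, A. Rainer, On the continuity of the solution map for polynomials, arXiv:2410.01326.

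\bibitem{PR26a} A. Parusi\'nski, A. Rainer, Eigenvalue stability of Hermitian and normal matrices, arXiv:2603.23056.

\bibitem{PR26b} A. Parusi\'nski, A. Rainer, Natural reparameterization and continuity of the solution map for polynomials, arXiv:2609.39389.

\bibitem{Pok} A. Pokrzywa, On continuity of spectra in norm ideals, \emph{Linear Algebra Appl.} \textbf{69} (1985), 121--130.

\bibitem{Rainer} A. Rainer, Perturbation theory for normal operators, \emph{Trans. Amer. Math. Soc.} \textbf{365} (2013), 5545--5577.

\bibitem{Simon} B. Simon, Notes on infinite determinants of Hilbert space operators, \emph{Adv. Math.} \textbf{24} (1977), 244--273.

\bibitem{Ves} E. Vesentini, On the subharmonicity of the spectral radius, \emph{Boll. Un. Mat. Ital. (4)} \textbf{1} (1968), 427--429.

\bibitem{Yom} Y. Yomdin, The geometry of critical and near-critical values of differentiable mappings, \emph{Math. Ann.} \textbf{264} (1983), 495--515.

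\end{thebibliography}

\end{document}
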